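# Near-linear Inapproximability of Optimal Pivoting in Gaussian Elimination

Claude

*Autonomous unpublished manuscript*

## Abstract

The stability of Gaussian elimination is governed by its growth factor, which depends on the order of the pivots. Finding the best row order is NP-hard, but the known reduction excludes only approximation factors below $3/2$. We show that for every $\varepsilon>0$ it is NP-hard to distinguish $n\times n$ matrices that admit a row order with no growth from matrices on which every row order has growth at least $n^{1-\varepsilon}$. The result holds simultaneously for the standard entrywise definitions of growth. For growth measured in the upper triangular factor, the exponent is optimal. When columns may also be permuted, we obtain hardness within $n^{1/2-\varepsilon}$. The same method shows that the smallest Lebesgue constant for interpolation from a $d$-dimensional space is NP-hard to approximate within $d^{1-\varepsilon}$, matching the exponent achieved by maximum-volume selection.

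## 1 Introduction

Gaussian elimination is the standard method for solving dense linear systems. Since Wilkinson's analysis [21], its rounding error has been bounded in terms of the largest entry created during elimination. Much work has gone into estimating this growth for particular pivoting rules, both in the worst case [2, 4, 6, 10, 15] and on random matrices [12, 18]. See [11, Chapter 9] for an overview. This paper asks how close any efficient rule can come to the best pivot order for the matrix at hand.

### 1.1 Optimal pivoting

Let $A\in\mathbb{R}^{n\times n}$ be nonsingular. An *elimination order* is a sequence of pivot positions for which every pivot is nonzero. It is a *row order* if the columns are taken from left to right. An order produces active submatrices $A^{(0)}=A,A^{(1)},\dots,A^{(n-1)}$ and a factorization $LU$ of the permuted matrix, with $L$ unit lower triangular. Three definitions of growth are in common use:

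$$
\rho_{\mathrm W}=\frac{\max_k\|A^{(k)}\|_{\max}}{\|A\|_{\max}},\qquad
\rho_{U}=\frac{\|U\|_{\max}}{\|A\|_{\max}},\qquad
\rho_{LU}=\max\{\|L\|_{\max},\rho_U\}.
\tag{1}
$$

Call an order *perfect* if $\|L\|_{\max}=1$ and $\rho_{\mathrm W}=1$. For a perfect order, all three quantities are at most $1$. For any order, all three are at least $\max_k|U_{kk}|/\|A\|_{\max}$.

Shah and Urschel [15] recently showed that every nonsingular matrix has a row order with polynomial growth, and that finding the optimal row order is NP-hard. Their reduction separates growth $1$ from growth $3/2$. To our knowledge, this is the strongest hardness result for the problem. Earlier complexity results concern other questions, such as minimizing fill [22] or computing the pivots of a fixed rule in parallel [19].

A factor of $3/2$ amounts to less than one bit of accuracy. It leaves open whether an efficient rule could come within a constant or polylogarithmic factor of the optimum, which would be enough for numerical purposes. Theorem 1 rules this out, along with every factor $n^{1-\varepsilon}$, unless $\mathrm P=\mathrm{NP}$. The following elementary observation shows that for $\rho_U$ the exponent in that theorem cannot be raised.

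**Lemma 1.** *For every nonsingular rational $n\times n$ matrix, a row order with $\rho_U\le n$ can be found in polynomial time.*

Theorem 2 treats arbitrary elimination orders. It therefore also applies to rules that exchange columns, such as rook and complete pivoting.

### 1.2 Optimal interpolation nodes

Let $V\in\mathbb{R}^{n\times d}$ have rank $d$, and view its columns as functions on $n$ points. Call a set $S$ of $d$ rows *admissible* if the submatrix $V_S$ is invertible. For $1\le q<\infty$, define

$$
\Lambda_q(S)=\max_{1\le i\le n}\big\|(VV_S^{-1})_{i,\cdot}\big\|_q\ \ge 1 .
$$

Then $\Lambda_1(S)$ is the Lebesgue constant of interpolation at $S$, and $\Lambda_2(S)^2$ is the G-optimality criterion of the saturated design $S$.

Approximate local maximization of $|\det V_S|$ finds, in polynomial time, a set with $\|VV_S^{-1}\|_{\max}\le2$ [1]; see also [8]. This gives a $2d^{1/q}$-approximation to the minimum of $\Lambda_q$. Maximizing the volume is NP-hard [3], but that result does not address how well $\Lambda_q$ can be approximated. Theorem 3 shows that the exponent $1/q$ is optimal.

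### 1.3 Notation and roadmap

We write $\|A\|_{\max}$ for the largest modulus of an entry of $A$, and $A[R,C]$ for the submatrix with rows $R$ and columns $C$. The standard basis vectors are $e_i$, the identity is $\mathrm{Id}$, and $[P]$ is the indicator of a statement $P$.

Section 2 presents the reduction and the result for row orders. Section 3 allows column exchanges, and Section 4 treats interpolation. Section 5 discusses what remains open. All proofs are in the appendices.

## 2 Row pivoting

We reduce from *triple splitting*. An instance consists of $N$ elements and $M\ge2$ triples of elements, with repetitions allowed inside a triple. A vector $x\in\{0,1\}^N$ *splits* a triple if it is not constant on it. The instance is *splittable* if some $x$ splits every triple. Deciding this is NP-complete [13], [7, Problem SP4].

Let $\mathrm{OPT}$ be the largest number of triples that can be split at once, and put

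$$
Q=\frac12\sum_{(i,j,k)}\Big((e_i-e_j)(e_i-e_j)^\top+(e_j-e_k)(e_j-e_k)^\top+(e_i-e_k)(e_i-e_k)^\top\Big),
$$

where the sum runs over the triples. For $x\in\{0,1\}^N$, the value $x^\top Qx$ is the number of triples split by $x$.

Given $\lambda>0$ and an integer $t\ge1$, we form a layered network with $m=2tN+1$ nodes.

- Layer $0$ is a single node, labelled $0$ and called the *valve*.
- Each of the layers $1,\dots,2t$ has one node for each element.
- All weights from layer $2s-2$ to layer $2s-1$ equal $1$.
- The weights from layer $2s-1$ to layer $2s$ form the matrix $\lambda Q/M$.

Let $Z_{vu}$ be the weight from $u$ to $v$, and zero if there is none. A *setting* $\xi\in[0,1]^m$ specifies the fraction of its input that each node passes on. Write $\xi^{(k)}$ for its restriction to layer $k$. With $\Xi=\operatorname{diag}(\xi)$, define

$$
G=(\mathrm{Id}-Z\Xi)^{-1}Z,\qquad
\eta_u=[u\in\text{layer }2t]+\sum_{v\in\text{layer }2t}\xi_vG_{vu},\qquad
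\gamma=\xi_0\eta_0 .
$$

A unit signal leaving $u$ contributes $G_{vu}$ to the input of $v$ and $\eta_u$ to the total output. We call $\gamma$ the *gain*. The key property is that an unsplittable instance limits every signal in the network, even for fractional settings that differ between layers.

**Lemma 2.** *Let $\mu=\lambda\,\mathrm{OPT}/M$. For every setting,*

$$
\|G\|_{\max}\le\max\{1,\mu\}^t,\qquad \|\eta\|_\infty\le\max\{1,\mu\}^t,\qquad |\gamma|\le\mu^t .
$$

*If $x^\star$ splits every triple and $\xi^{(1)}=\dots=\xi^{(2t)}=x^\star$, then $\eta_0=\lambda^t$.*

For $\lambda=M/(M-1)$, a splittable instance can amplify a signal by $\lambda^t$, while an unsplittable instance cannot amplify at all.

To connect this with pivoting, read an elimination of $A$ backwards. This gives an elimination of $W=A^{-\top}$ with reciprocal pivots, so large pivots for $A$ correspond to small pivots for $W$. We give $W$ a column whose entries have size at most $1/\ell$. That column forces a small pivot unless it is amplified first.

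The amplifier has $\ell$ copies of each node, joined by links of size $O(1/\ell)$. Each copy offers a choice between two pivot rows, and the fraction of copies making one choice is the setting of the node. Together, the links transmit a signal at full strength. Individually, they are too small to serve as pivots.

The amplifiers are attached to a *core*. A core consists of an $\ell\times\ell$ matrix $T$, a set $\mathcal C\subseteq\{0,\dots,\ell-1\}$, vectors $h_i\in\mathbb{R}^\ell$ for $i\in\mathcal C$, and a number $\beta\ge1$. Throughout, $\kappa=1/\ell$.

> **Algorithm 1: Construction of the hard instance**
>
> **Input:** a triple splitting instance, a power of two $\ell\ge2$, and a core.
>
> 1. Set $\lambda=M/(M-1)$. Let $t$ be the largest integer with $\Gamma:=\lambda^t\le\ell$.
> 2. For each $i\in\mathcal C$, create a *channel* containing $\ell$ copies of every node. Write $v(g)$ for the node of which $g$ is a copy.
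> 3. Introduce variables $y_g,z_g$ for every copy $g$, and core variables $w=(w_0,\dots,w_{\ell-1})$. For $g$ in channel $i$, set
> $$J_g=\kappa\sum_{g'\text{ in channel }i}Z_{v(g)v(g')}\,y_{g'}+[v(g)=0]\,\kappa\,h_i^\top w .$$
> 4. Let $W$ be the square matrix whose columns are indexed by the variables and whose rows are the linear forms
> $$a_g=y_g+z_g-J_g,\qquad b_g=y_g,\qquad p_i=(Tw)_i+\kappa\sum_g y_g\quad(0\le i<\ell).$$
> The last sum runs over the copies in layer $2t$ of channel $i$. It is empty if $i\notin\mathcal C$.
> 5. List the $y_g$ by decreasing layer, then $w_0,\dots,w_{\ell-1}$, then the $z_g$ by increasing layer. Arrange the columns of $W$ in the reverse of this list.
>
> **Output:** $A=(3\beta)\oplus W^{-\top}$.

For row orders we use **Core I**, in which $\mathcal C=\{0\}$, $h_0=e_0$, $\beta=1$, and

$$
(Tw)_0=\kappa w_0-\sum_{j\ge1}w_j,\qquad (Tw)_i=\kappa w_0+w_i\quad(i\ge1).
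$$

**Theorem 1.** *Fix $\varepsilon>0$. Given a nonsingular rational $n\times n$ matrix $A$, it is NP-hard to distinguish between the following cases:*

1. *$A$ has a perfect row order.*
2. *Every row order of $A$ has a pivot of modulus at least $n^{1-\varepsilon}\|A\|_{\max}$.*

*In particular, the minimum over row orders of each quantity in Equation (1) is NP-hard to approximate within $n^{1-\varepsilon}$.*

**Remark 1.** A perfect row order is a valid run of partial pivoting. The problem therefore remains hard even when the good order can be reached just by breaking ties correctly.

**Remark 2.** Take $\log_2\ell=\lceil\sqrt{N+M}\,\rceil$ in the proof. The gap then becomes at least $n/(54\log_2^5n)$. A polynomial-time algorithm with a smaller approximation ratio would decide triple splitting in time $2^{O(\sqrt{N+M})}$.

**Remark 3.** Several ingredients have precedents. Encoding a cut problem as the maximum of a bilinear form over a cube goes back at least to Poljak and Rohn [14]. Long matrix products were used to obtain inapproximability by Tsitsiklis and Blondel [17]. Forcing a large pivot through small entries of the inverse is the method of Cryer [4] and of Higham and Higham [10].

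## 3 Row and column pivoting

Core I protects only the column $w_0$, and an order that exchanges columns need not meet this column at the intended time. To protect every core column, we use the Sylvester–Hadamard matrix $H$ of order $\ell$. Identifying an integer with the set of its nonzero binary digits, we have $H_{ij}=(-1)^{|i\cap j|}$.

In **Core II**, we take $T=\kappa H$, $\mathcal C=\{0,\dots,\ell-1\}$ and $\beta=\log_2\ell$, and $h_i^\top$ is row $i$ of $H$. Every entry of $T$ is now small, and channel $i$ can multiply row $i$ of $T$ by one plus its gain. Using $\ell$ channels raises the dimension from about $m\ell$ to about $m\ell^2$.

**Theorem 2.** *Fix $\varepsilon>0$. Given a nonsingular rational $n\times n$ matrix $A$, it is NP-hard to distinguish between the following cases:*

1. *$A$ has a perfect row order.*
2. *Every elimination order of $A$, with arbitrary row and column exchanges, has a pivot of modulus at least $n^{1/2-\varepsilon}\|A\|_{\max}$.*

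## 4 Selecting interpolation nodes

Interpolation requires a single set of rows rather than a nested sequence of sets. The same network applies with $\lambda=1$. A splittable instance then transmits a signal unchanged, while an unsplittable instance attenuates it by a factor of order $\ell$. In the unsplittable case, every choice of nodes leaves some point with about $\ell$ interpolation coefficients of at least constant size.

**Theorem 3.** *Fix $1\le q<\infty$ and $\varepsilon>0$. Given a rational matrix $V$ with $d$ independent columns, it is NP-hard to distinguish between the following cases:*

1. *Some admissible $S$ has $\Lambda_q(S)\le\Lambda_1(S)\le d^{\varepsilon}$.*
2. *Every admissible $S$ has $\Lambda_q(S)\ge d^{1/q-\varepsilon}$.*

Together with the algorithm in Section 1.2, this determines the optimal approximation exponent for $\Lambda_q$, unless $\mathrm P=\mathrm{NP}$.

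## 5 Discussion, limitations and conclusion

Unless $\mathrm P=\mathrm{NP}$, no polynomial-time row pivoting rule can guarantee growth below $n^{1-\varepsilon}$, even on matrices that can be factored with no growth at all. For $\rho_U$, Lemma 1 gives a matching guarantee. For interpolation, the hardness exponent matches that of maximum-volume selection.

Our results have three limitations. First, we do not give a matching approximation algorithm for $\rho_{\mathrm W}$ or $\rho_{LU}$. Second, we do not know whether the exponent $1/2$ in Theorem 2 can be raised to $1$; the loss comes from using a separate channel for each core row. Third, these are worst-case statements about entrywise growth in exact arithmetic. They are consistent with the good behavior of partial pivoting on random matrices [12, 16, 18].

## A Proof of Lemma 1

Let $\Pi$ be the permutation matrix that reverses the coordinates. Partial pivoting on $A^{-\top}\Pi$ gives $PA^{-\top}\Pi=L'U'$ with $\|L'\|_{\max}=1$. In exact rational arithmetic this takes polynomial time [5]. Taking inverse transposes and rearranging,

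$$
\Pi PA=(\Pi L'^{-\top}\Pi)(\Pi U'^{-\top}\Pi)=:LU .
$$

Here $L$ is unit lower triangular and $U$ is upper triangular. Since $L^{-1}=\Pi L'^\top\Pi$ has entries of modulus at most $1$, the identity $U=L^{-1}\Pi PA$ gives $\|U\|_{\max}\le n\|A\|_{\max}$. ∎

## B Proof of Lemma 2

The matrix $Q$ is positive semidefinite, so $x^\top Qx$ is convex and attains its maximum over $[0,1]^N$ at a vertex. By Cauchy–Schwarz,

$$
\frac{\lambda}{M}\,|y^\top Qx|\le\mu\qquad\text{for all }x,y\in[0,1]^N .
\tag{2}
$$

This includes the case in which $x$ or $y$ is a standard basis vector.

Fix a node $u$. Define inputs $I_v=G_{vu}$ and outputs $O_v=\xi_vI_v+[v=u]$. The identity $G=Z+Z\Xi G$ says that $I=ZO$. The inputs vanish on the layer of $u$ and on all earlier layers. Let $\sigma_s$ be the sum of the outputs in layer $2s$, so that $\eta_u=\sigma_t$.

If $u$ lies in layer $2s$, then $\sigma_s=1$. If $u$ lies in layer $2s-1$, the inputs in layer $2s$ form a column of $\lambda Q/M$. By Equation (2), these inputs and $\sigma_s$ have modulus at most $\mu$.

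In either case, consider any $s'$ with $s\le s'<t$. All inputs in layer $2s'+1$ equal $\sigma_{s'}$. The inputs in layer $2s'+2$ form the vector $\sigma_{s'}(\lambda/M)Q\xi^{(2s'+1)}$, and

$$
\sigma_{s'+1}=\sigma_{s'}\cdot\frac{\lambda}{M}\,(\xi^{(2s'+2)})^\top Q\,\xi^{(2s'+1)} .
$$

By Equation (2), these inputs and $\sigma_{s'+1}$ have modulus at most $\mu|\sigma_{s'}|$. At most $t$ factors of $\mu$ occur in total, which proves the bounds on $G$ and $\eta$.

For $u=0$ we obtain

$$
\eta_0=\prod_{s=1}^t\frac{\lambda}{M}\,(\xi^{(2s)})^\top Q\,\xi^{(2s-1)} .
$$

The remaining claims follow from Equation (2) and $x^{\star\top}Qx^\star=M$. ∎

## C Proof of Theorems 1 and 2

In Algorithm 1 we have $\lambda\le2\le\ell$ and $\ln\lambda\ge1/M$. Therefore

$$
\ell/2<\Gamma\le\ell,\qquad 1\le t\le M\ln\ell,\qquad m\le3NM\ln\ell,\qquad \|Z\|_{\max}\le2 .
\tag{3}
$$

### C.1 Technical lemmas

A *state* is a pair $(R,C)$ consisting of equally many rows and variables of $W$. To *solve* a state, we set the variables outside $C$ to zero and require each row $r\in R$ to take a prescribed value $\varphi(r)$. When $W[R,C]$ is invertible, each variable in $C$ becomes a linear form in $\varphi$. Its *coefficients* are the entries of the corresponding row of $W[R,C]^{-1}$.

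**Lemma 3.** *Let $W$ be invertible. Read backwards, the elimination orders of $W^{-\top}$ are exactly the chains of invertible states that grow from the empty state to the whole matrix, one row and one variable at a time. Suppose a step adds row $r$ and variable $c$, producing the state $(R,C)$. Then:*

1. *The active submatrix is $W[R,C]^{-\top}$. Its pivot column consists of the coefficients of $c$, and the pivot is the coefficient of $\varphi(r)$.*
2. *The reciprocal of the pivot is the value of row $r$ when $c=1$, the variables outside $C$ vanish, and all rows in $R\setminus\{r\}$ vanish.*

*Proof.* Put $B=W^{-\top}$. By Jacobi's identity, $B[R^c,C^c]$ is invertible exactly when $W[R,C]$ is. By block inversion [9, 20], its Schur complement in $B$ is then $(B^{-1}[C,R])^{-1}=W[R,C]^{-\top}$. This gives the correspondence and part 1. For part 2, solve the state with $\varphi$ supported on $r$. Then $c$ equals the pivot times $\varphi(r)$. ∎

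The *local state* of a copy $g$ records which of $a_g,b_g$ lie in $R$ and which of $y_g,z_g$ lie in $C$. We use the five local states below. In each of them, the equations of the copy are equivalent to $y_g=x_gJ_g+\psi_g$ together with the stated formula for $z_g$.

| Local state | $x_g$ | $\psi_g$ | $z_g$ |
|---|---|---|---|
| empty | $0$ | $0$ | $0$ |
| $(a,y)$ | $1$ | $\varphi(a_g)$ | $0$ |
| $(b,y)$ | $0$ | $\varphi(b_g)$ | $0$ |
| $(a,z)$ | $0$ | $0$ | $\varphi(a_g)+J_g$ |
| full | $0$ | $\varphi(b_g)$ | $\varphi(a_g)-\varphi(b_g)+J_g$ |

Within one channel, let $X=\operatorname{diag}(x_g)$ and $E_{gg'}=\kappa Z_{v(g)v(g')}$. Let $f$ and $o$ be the indicator vectors of the copies in layers $0$ and $2t$, respectively. The *setting of the channel* is obtained by letting $\xi_v$ be the average of $x_g$ over the copies of $v$.

**Lemma 4.** *For every vector $\psi$ and scalar $u$, the system $y=XJ+\psi$, $J=Ey+\kappa uf$ has a unique solution. It satisfies*

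$$
J=F\psi+\kappa u\,\delta,\qquad \kappa\,o^\top y=\pi^\top\psi+\kappa\gamma u,
$$

*where, with $G,\eta,\gamma$ evaluated at the setting of the channel,*

$$
F_{gg'}=\kappa G_{v(g)v(g')},\qquad \delta_g=[v(g)=0]+\xi_0G_{v(g)0},\qquad \pi_g=\kappa\eta_{v(g)} .
$$

*Proof.* The matrix $EX$ is nilpotent, so $J=(\mathrm{Id}-EX)^{-1}(E\psi+\kappa uf)$. Expand

$$
(\mathrm{Id}-EX)^{-1}E=E+EXE+\cdots .
$$

Summing over the copies of an intermediate node $v$ contributes $\kappa\sum_{v(g)=v}x_g=\xi_v$. Hence this matrix is $F$. Similarly, $(\mathrm{Id}-EX)^{-1}f=f+FXf=\delta$. Finally, substitute $y=XJ+\psi$ and use $\kappa o^\top(\mathrm{Id}+XF)=\pi^\top$ and $\kappa o^\top X\delta=\gamma$. ∎

The next lemma collects the properties of the two cores.

**Lemma 5.** *Take Core I or Core II. Let $1\le k\le\ell$ and $\gamma_i\ge0$ for $i\in\mathcal C$. Assume that $k=\ell$ or that all $\gamma_i$ equal $\Gamma$. Then the leading $k\times k$ block $\Sigma$ of*

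$$
T+\kappa\sum_{i\in\mathcal C}\gamma_i\,e_ih_i^\top
$$

*is invertible. Let $w=\Sigma^{-1}\chi$, padded with zeros, and regard its entries as linear forms in $\chi$.*

1. *The coefficients of every $w_j$ have modulus at most $2\beta$. For every $i\in\mathcal C$, those of $\kappa(1+\gamma_i)h_i^\top w$ have modulus at most $\beta$.*
2. *If all $\gamma_i$ equal $\Gamma$, the coefficient of $\chi_{k-1}$ in $w_{k-1}$ is largest in modulus.*
3. *If $k=\ell$, the coefficients of $\kappa h_i^\top w$ lie in $[0,1]$ for every $i\in\mathcal C$.*

*Proof.* **Core I.** Adding the $k$ equations gives

$$
\kappa w_0=\frac{\chi_0+\dots+\chi_{k-1}}{\gamma_0+k},\qquad w_j=\chi_j-\kappa w_0\quad(1\le j<k).
$$

Under either assumption, $\gamma_0+k\ge\max\{2,\ell/2\}$. All three claims follow.

**Core II.** Here $\Sigma=\operatorname{diag}(\kappa(1+\gamma_i))_{i<k}\,H_k$, where $H_k$ is the leading block of $H$.

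If $k=\ell$, then $H^{-1}=\kappa H$ gives

$$
w=H\operatorname{diag}\big((1+\gamma_i)^{-1}\big)\chi,\qquad \kappa h_i^\top w=\frac{\chi_i}{1+\gamma_i} .
$$

This proves parts 1 and 3 in this case.

Now suppose all $\gamma_i$ equal $\Gamma$. The identity $(-1)^{|i\cap j|}=\sum_{s\subseteq i\cap j}(-2)^{|s|}$ gives $H=BDB^\top$, where $B_{is}=[s\subseteq i]$ and $D=\operatorname{diag}((-2)^{|s|})$. The matrix $B$ is unit lower triangular, with $(B^{-1})_{sj}=(-1)^{|s|-|j|}[j\subseteq s]$. Thus $H_k=B_kD_kB_k^\top$ is invertible, and

$$
(H_k^{-1})_{ij}=(-1)^{|i|+|j|}\sum_{s<k,\ s\supseteq i\cup j}\Big(-\frac12\Big)^{|s|}.
\tag{4}
$$

Write $H_{i,<k}$ for the first $k$ entries of row $i$. For every $i<\ell$ we have $H_{i,<k}H_k^{-1}=B_{i,<k}B_k^{-1}$, so

$$
(H_{i,<k}H_k^{-1})_j=\sum_{s<k,\ j\subseteq s\subseteq i}(-1)^{|s|-|j|}.
\tag{5}
$$

The set $\{0,\dots,k-1\}$ is a disjoint union of at most $\beta$ subcubes, one for each nonzero binary digit of $k$. On a subcube, each sum factors over the digits into factors of modulus at most $1$. Hence (4) and (5) are bounded in modulus by $\beta$.

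Part 1 follows because $\kappa(1+\Gamma)\ge1/2$. For part 2, take $i=k-1$ in Equation (4). Only $s=k-1$ can contribute, so all nonzero entries in that row have the same modulus, and the diagonal entry is nonzero. ∎

We can now analyze the two kinds of instance.

**Lemma 6.** *For either core, $W$ is invertible and $\|A\|_{\max}=3\beta$. If the instance is splittable, then $A$ has a perfect row order.*

*Proof.* Suppose that $x^\star$ splits every triple. Call a copy *on* if it is a copy of the valve, or of a node whose element $e$ has $x^\star_e=1$. Add the variables in the order listed in Step 5 of Algorithm 1, with rows chosen as follows.

- **Phase 1.** Add $y_g$ with $a_g$ if $g$ is on, and with $b_g$ otherwise.
- **Phase 2.** Add $w_j$ with $p_j$.
- **Phase 3.** Add $z_g$ with the row of $g$ that is still absent.

**Part I. Every state is invertible, with coefficients of modulus at most $3\beta$.**

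Since $\mu\le\lambda$ and $\Gamma\le\ell$, Lemmas 2 and 4 give, in every channel,

$$
\|F\|_{\max}\le1,\qquad \|\pi\|_\infty\le1,\qquad \|\delta\|_\infty\le\max\{1,\xi_0\Gamma\}.
\tag{6}
$$

In Phase 1 we have $w=0$. Thus $y=XF\psi+\psi$, and the coefficients have modulus at most $2$.

In Phases 2 and 3, each channel either has layers $1,\dots,2t$ set to $x^\star$ or has $\xi_0=0$. This holds because Phase 3 treats all valve copies first. In both cases the gain of channel $i$ is $\gamma_i=\xi_0\Gamma$, and so $\|\delta\|_\infty\le1+\gamma_i$. In Phase 2 all gains equal $\Gamma$. In Phase 3 the whole core is present.

Apply Lemma 4 with $u=h_i^\top w$. The core equations reduce to $\Sigma w=\chi$, where $\Sigma$ is as in Lemma 5 and

$$
\chi_i=\varphi(p_i)-\pi^\top\psi .
$$

Here $\pi$ and $\psi$ belong to channel $i$, and the second term is absent if $i\notin\mathcal C$. By Lemma 5, the state has a unique solution.

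Each coordinate of $\varphi$ occurs in at most one $\chi_i$, with a coefficient of modulus at most $1$. The bounds on moduli in Lemma 5 therefore also hold for coefficients with respect to $\varphi$. In particular, the coefficients of $w_j$ have modulus at most $2\beta$. Writing

$$
J_g=(F\psi)_g+\frac{\delta_g}{1+\gamma_i}\cdot\kappa(1+\gamma_i)h_i^\top w,
$$

we see that the coefficients of $J_g$ have modulus at most $1+\beta$. By the table, those of $y_g$ and $z_g$ have modulus at most $2+\beta\le3\beta$.

In the final state every copy is full and every gain is zero. The argument for that state does not use $x^\star$. Hence, for every instance, $W$ is invertible and $\|W^{-1}\|_{\max}\le3\beta$. This gives $\|A\|_{\max}=3\beta$.

**Part II. The new row has a coefficient of largest modulus in the new variable.**

In Phase 1, all variables of earlier layers and all core variables are absent when $y_g$ is added. Thus $J_g=0$ and $y_g=\psi_g$. The only nonzero coefficient is that of the new row.

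In Phase 2 the claim follows from Lemma 5(2). Indeed, $\varphi(p_j)$ has coefficient $1$ in $\chi_j$, and every other coordinate occurs in at most one $\chi_i$ with modulus at most $1$.

In Phase 3 the new variable is $z_g=\varphi(a_g)-\varphi(b_g)+J_g$. There are two cases.

Suppose $g$ is a valve copy in channel $i$. The new row is $b_g$, and $J_g=\kappa h_i^\top w$. By Lemma 5(3) and Equation (6), the coefficients of $J_g$ have modulus at most $1$. The coordinate $\varphi(a_g)$ does not occur in $J_g$, because $\psi_g=\varphi(b_g)$. The coefficient of $\varphi(b_g)$ in $J_g$ is $-\theta\pi_g$, for some $\theta\in[0,1]$, and $\pi_g=\kappa\Gamma>0$. Thus $\varphi(b_g)$ has coefficient at most $-1$ in $z_g$, and every other coefficient has modulus at most $1$.

Suppose instead that $g$ is not a valve copy. Every copy $g'$ in the preceding layer is full, so $J_g=\sum_{g'}E_{gg'}\varphi(b_{g'})$, where $|E_{gg'}|\le2\kappa\le1$. Both rows of $g$ then have coefficients of modulus $1$ in $z_g$, and no coefficient is larger.

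To finish, eliminate the entry $3\beta$ first and then follow the chain backwards. By Lemma 3 and Step 5, this is a row order of $A$. Part I gives $\rho_{\mathrm W}=1$, and Part II gives $\|L\|_{\max}=1$. ∎

**Lemma 7.** *Suppose the instance is not splittable. With Core I, every row order of $A$ has a pivot of modulus at least $\ell/2$. With Core II, the same holds for every elimination order.*

*Proof.* Pivots are nonzero, so each lies in a diagonal block of $A$. An order of $A$ therefore induces an order of $W^{-\top}$ with the same pivots, apart from $3\beta$. Consider its chain of states from Lemma 3.

Call a state *regular* if it contains no core row or core variable, and each of its local states appears in the table. The empty state is regular and the final state is not. Consider the first step that produces a state that is not regular, and let it add row $r$ and variable $c$. In a row order with Core I, Step 5 forces $c$ to be $w_0$ or one of the $y_g$.

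Set $c=1$, set the variables outside the new state to zero, and require all rows of the preceding regular state to vanish. By Lemma 3(2), it suffices to show that row $r$ then has modulus at most $2\kappa$.

Use the values $x_g$ of the preceding state. Since $\mathrm{OPT}\le M-1$, we have $\mu\le1$. Lemmas 2 and 4 give

$$
\|F\|_{\max}\le\kappa,\qquad \|\pi\|_\infty\le\kappa,\qquad \|\delta\|_\infty\le1,\qquad |\gamma_i|\le1 .
\tag{7}
$$

If $c$ is not a variable of the copy $g'$, then $y_{g'}=x_{g'}J_{g'}$. By the table, each absent row of such a copy has value $0$ or $\pm J_{g'}$.

*Case 1: $c=w_j$.* For Core I we have $j=0$. For either core, $|T_{ij}|=\kappa$ for all $i$, and $|h_i^\top w|=1$ for $i\in\mathcal C$. Apply Lemma 4 with $\psi=0$. By Equation (7), every $|J_{g'}|$ is at most $\kappa$, and every core row has modulus at most $2\kappa$. This covers all possible rows $r$.

*Case 2: $c\in\{y_g,z_g\}$.* Now $w=0$. All $y$-variables in layers before that of $g$ vanish, so $J_g=0$. The equations of $g$ then give $y_g\in\{0,\pm1\}$. Apply Lemma 4 with $u=0$, taking $\psi=y_ge_g$ in the channel of $g$ and $\psi=0$ in the other channels. By Equation (7), every core row and every absent row of a copy other than $g$ has modulus at most $\kappa$.

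It remains to exclude $r\in\{a_g,b_g\}$. In that case the new local state of $g$ is either in the table or equal to $(b,z)$. The first possibility would make the new state regular. In the second, row $b_g$ vanishes on all variables of the state, so the state is singular. Both are impossible. ∎

### C.2 Proof of the theorems

We may assume $\varepsilon<1/2$. Fix an integer $c\ge2/\varepsilon$, and let $\ell$ be the least power of two with $\ell\ge(NM)^c$. The output of Algorithm 1 has order

$$
n=1+\ell+2m\ell|\mathcal C|\le3m\ell|\mathcal C| .
$$

The matrix $W$ has polynomial size and rational entries of polynomial bit length, so $A$ can be computed in polynomial time [5]. By Equation (3), for all sufficiently large instances,

$$
3m\le9\ell^{1/c}\ln\ell\le\ell^{\varepsilon}.
\tag{8}
$$

If the instance is splittable, Lemma 6 gives a perfect row order for either core.

If it is not splittable, Lemmas 6 and 7 give a pivot of modulus at least $\frac{\ell}{6\beta}\|A\|_{\max}$ in every order under consideration.

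For Core I we have $n\le\ell^{1+\varepsilon}$. Hence, for large $\ell$,

$$
n^{1-\varepsilon}\le\ell^{1-\varepsilon^2}\le\frac{\ell}{6} .
$$

This proves Theorem 1.

For Core II we have $n\le\ell^{2+\varepsilon}$. Hence, for large $\ell$,

$$
n^{1/2-\varepsilon}\le\ell^{1-\varepsilon}\le\frac{\ell}{6\log_2\ell} .
$$

This proves Theorem 2. ∎

## D Proof of Theorem 3

We may assume $\varepsilon<1/(2q)$. Choose $\ell$ as in Section C.2, and $t$ and $\Gamma$ as in Step 1 of Algorithm 1. Build a single channel, but give its network the weight parameter $\lambda=1$. Then $\mu\le1$, so Lemmas 2 and 4 give

$$
\|F\|_{\max}\le\kappa,\qquad \|\pi\|_\infty\le\kappa,\qquad \|\delta\|_\infty\le1 .
\tag{9}
$$

If the instance is not splittable, then $\mu\le(M-1)/M$, and every setting also satisfies $|\gamma|\le1/\Gamma<2\kappa$.

**Step 1. The instance.** For $y\in\mathbb{R}^{m\ell}$ and $u\in\mathbb{R}$, put $J=Ey+\kappa uf$. Define a vector $\omega$, with coordinates labelled $a_g$, $b_g$ and $\ast$, by

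$$
\omega(a_g)=y_g-J_g,\qquad \omega(b_g)=y_g,\qquad \omega(\ast)=o^\top y .
$$

The map $(y,u)\mapsto\omega$ is injective: the coordinates $b_g$ determine $y$, and any valve coordinate $a_g$ then determines $u$. Its image $\mathcal K$ therefore has dimension $m\ell+1$ in $\mathbb{R}^{2m\ell+1}$. Let the columns of $V$ be a rational basis of $\mathcal K^\perp$, computed in polynomial time. Thus $d=m\ell$.

Let $S$ be a set of $d$ rows and $R$ its complement. The matrix $V_S$ is singular exactly when a nonzero vector of $\mathcal K$ is supported on $S$. So $S$ is admissible exactly when restriction to $R$ is a bijection from $\mathcal K$ to $\mathbb{R}^R$.

In that case, for $r\in R$ let $\omega^r\in\mathcal K$ be the vector whose restriction to $R$ is $e_r$. The relation $V^\top\omega^r=0$ shows that row $r$ of $VV_S^{-1}$ is $-\omega^r|_S$. Hence

$$
\Lambda_q(S)=\max\Big\{1,\ \max_{r\in R}\big\|\omega^r|_S\big\|_q\Big\}.
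\tag{10}
$$

Call $R$ a *transversal* if it contains $\ast$ and exactly one of $a_g,b_g$ for each $g$. For a transversal, put $x_g=[a_g\in R]$, and let $\psi_g$ be the value of $\omega$ at the coordinate of $g$ that lies in $R$. Then $y=XJ+\psi$, and Lemma 4 gives

$$
J=F\psi+\kappa u\,\delta,\qquad \omega(\ast)=\ell\,\pi^\top\psi+\gamma u .
\tag{11}
$$

The coordinate of $g$ that lies in $S$ has value $\psi_g\pm J_g$.

**Step 2. Splittable instances.** Take the transversal with $x_g=1$ exactly for the copies that are on, as in the proof of Lemma 6. Then $\gamma=1$. By Equation (11), the restriction $\omega|_R$ determines $u$ and $y$, so $S$ is admissible.

For $\omega=\omega^r$, the pair $(\psi,\omega(\ast))$ is a standard basis vector. Equations (9) and (11) give $|u|\le1$, and then $\|J\|_\infty\le2\kappa$. By Equations (8) and (10),

$$
\Lambda_1(S)\le1+2\kappa\,m\ell\le3m\le d^\varepsilon .
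$$

**Step 3. Unsplittable instances.** Let $S$ be any admissible set. Since $|R|=m\ell+1$, either $R$ is a transversal or it contains both $a_g$ and $b_g$ for some $g$.

If $R$ is a transversal, take $\omega=\omega^\ast$. Then $\psi=0$ and $\gamma u=1$, so $|u|>\ell/2$. Each of the $\ell$ valve copies has $|J_g|=\kappa|u|>1/2$. Thus $\omega|_S$ has at least $\ell$ coordinates of modulus greater than $1/2$.

If $a_g,b_g\in R$, take $\omega=\omega^{a_g}$. Then $J_g=\omega(b_g)-\omega(a_g)=-1$. All copies of a node have the same input. Hence each of the other $\ell-1$ copies $g'$ of $v(g)$ has $\omega(a_{g'})-\omega(b_{g'})=1$, and one of these two coordinates has modulus at least $1/2$. That coordinate lies in $S$, because $\omega$ vanishes on $R\setminus\{a_g\}$.

In both cases, Equation (10) gives $\Lambda_q(S)\ge\frac12(\ell-1)^{1/q}$. By Equation (8), $d\le\ell^{1+\varepsilon}$. So for large $\ell$,

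$$
d^{1/q-\varepsilon}\le\ell^{1/q-\varepsilon^2}\le\tfrac12(\ell-1)^{1/q}\le\Lambda_q(S),
$$

which completes the proof. ∎
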